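# Homotopy splitting and homology of weighted barycenter spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou and Kallel decomposed the field homology of the boundary-weighted barycenter space of a manifold, and left open whether the space itself splits. We prove that it does. The splitting extends to any number of strata under a sharp gap condition on the costs. Without the gap condition, we give a closed formula for all Betti numbers, and for the whole persistence barcode, over every field. We also extend the Carlotto–Malchiodi contractibility criterion to manifolds with boundary of any dimension.

## 1. Introduction

Let $X$ be a finite simplicial complex with subcomplexes $\emptyset=X_0\ne X_1\subset\dots\subset X_k=X$, and let $0<w_1<\dots<w_k$. A point $x\in X_i\setminus X_{i-1}$ has *cost* $w(x)=w_i$. Throughout, $b=w_1$ is the least cost. For a finitely supported probability measure $\mu$ on $X$, put
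$$c(\mu)=\sum_{x\in\operatorname{supp}\mu}w(x),\qquad B_\rho=\{\mu: c(\mu)\le\rho\},$$
and give $B_\rho$ the weak topology.

For $w\equiv1$ and $\rho=n$ this is the ordinary barycenter space $\mathcal B_n(X)$. Let $M$ be a compact connected smooth manifold with nonempty boundary. Cost $1$ on $\partial M$, cost $2$ in the interior and $\rho=l$ give the boundary-weighted space $\mathcal B_l^\partial(M)$. Such spaces model low energy sublevels in Liouville-type problems.

### Previous results

- Kallel and Karoui [KK] treated constant cost. For a connected polyhedron $Z$, they proved that $\Sigma\mathcal B_n(Z)\simeq(\Sigma Z)^{\wedge n}/\mathfrak S_n$ and that $\mathcal B_n(Z)$ is simply connected for $n\ge2$. They also record $\mathcal B_n(S^1)\simeq S^{2n-1}$ and $\mathcal B_2(S^2)\simeq\Sigma^3\mathbb{RP}^2$.
- Ahmedou and Kallel [AK, Theorem 1.2], building on [AKN], proved that $\mathcal B_l^\partial(M)$ has the same homology over a field as the wedge (1) below. They suggest that the spaces are homotopy equivalent, but their method would require cancelling wedge summands. The subsequent paper [AHWZ1] uses the homological statement.
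- For constant cost lowered at finitely many points, Kallel [K] computed the Euler characteristic. Carlotto [Ca] characterized contractibility on closed surfaces, proving a conjecture of [CM]. The homotopy type is found in [AHWZ2] when $\rho$ is so small that only the exceptional points can occur.

### New results

Put $Z_1=X_1$, based at a vertex $x_0$, and $Z_i=X_i/X_{i-1}$ for $i\ge2$. Base $\mathcal B_n(Z_i)$ at the Dirac mass of the base point. Join factors $\mathcal B_0$ are omitted.

**Theorem A.** *Suppose that $w_{i+1}-w_i\ge b$ for all $i$. Then for every $\rho\ge b$,*
$$B_\rho\simeq\bigvee_{\rho-b<n_1w_1+\dots+n_kw_k\le\rho}\mathcal B_{n_1}(Z_1)*\dots*\mathcal B_{n_k}(Z_k).$$
*In particular, for every $M$ and every $l\ge1$,*
$$\mathcal B_l^\partial(M)\simeq\bigvee_{2i+j=l}\mathcal B_i(M/\partial M)*\mathcal B_j(\partial M).\tag{1}$$
*If the costs violate the gap condition, the splitting fails for some $X$ and $\rho$, even in homology.*

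No suspension or connectivity hypothesis is needed. So (1) also splits integral homology and every generalized homology theory. The gap condition holds whenever all costs are multiples of $b$, for instance on manifolds with corners with cost $2^{-\mathrm{codim}}$.

The next theorem has no gap condition. Fix a field $\mathbb F$ of characteristic $p\ge0$. The sequence $\tilde H_*(X_1;\mathbb F)\to\dots\to\tilde H_*(X_k;\mathbb F)$, indexed by cost, is a direct sum of interval modules, called *bars*. A bar $(d;a,a')$ is a class of degree $d$ that is alive on $[a,a')$, where $a<a'\le\infty$. The family $\rho\mapsto\tilde H_*(B_\rho;\mathbb F)$, $\rho\ge0$, has bars in the same sense, with $\tilde H_{-1}(\emptyset)=\mathbb F$. We compute the second barcode from the first.

For odd $e$ put $h(e)=2$. For even $e$ put $h(e)=p$ if $p>0$, and $h(e)=\infty$ if $p=0$. Define multisets $G_d$ of pairs $(e,r)$ as follows. If $p=0$, let $G_d=\{(d+1,1)\}$. If $p>0$, let $G_0=\{(1,1)\}$, and obtain $G_{d+1}$ by replacing each $(e,r)\in G_d$ with

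- the pairs $(p^i(e+1),\,p^ir)$ for $i\ge0$, if $h(e)=2$;
- the pair $(e+1,r)$ and the pairs $(p^i(pe+2),\,p^{i+1}r)$ for $i\ge0$, if $h(e)>2$.

For a bar $\beta=(d;a,a')$ of $X$ and $\gamma=(e,r)\in G_d$, set
$$h=h(e),\quad \ell=r(a'-a),\quad u=t^ez^{ra},\quad v=t^{e+1}z^{ra'},\quad y=t^{he+2}z^{hra'}.$$
A monomial with an infinite exponent is zero. For $\lambda>0$ put
$$\phi_\lambda(\beta,\gamma)=\begin{cases}\dfrac{(1-u^h)(1+v)}{(1-u)(1-y)},&\lambda\le\ell,\\[2ex]\dfrac{1+u^{h-1}v}{1-y},&\ell<\lambda\le(h-1)\ell,\\[2ex]1,&\lambda>(h-1)\ell.\end{cases}$$
Finally put
$$\Phi_\lambda=(1+tz^b)\prod_{\beta=(d;a,a')}\ \prod_{\gamma\in G_d}\phi_\lambda(\beta,\gamma)\quad(0<\lambda\le b),\qquad\Phi_\lambda=0\quad(\lambda>b).$$
Each coefficient involves only finitely many factors, and $\lambda\mapsto\Phi_\lambda$ has finitely many jumps. Write $\Phi_{\lambda+}$ for its right limit.

**Theorem B.** *For arbitrary costs and every field, the family $(B_\rho)$ has no infinite bars. Its number of bars $(j;\alpha,\alpha+\lambda)$ is the coefficient of $t^{j+1}z^\alpha$ in*
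$$\frac{\Phi_\lambda-\Phi_{\lambda+}}{1+tz^\lambda}.$$

Counting bars gives every Betti number of every $B_\rho$, and the rank of every map $H_j(B_\rho)\to H_j(B_{\rho'})$. This covers the compact weighted barycenter spaces of [CM] and [AHWZ2].

**Theorem C.** *Let $M$ be a compact smooth manifold of positive dimension, with possibly empty boundary. Give interior points cost $2$ and boundary points cost $1$. Then lower the costs of finitely many marked points to arbitrary positive values. Let $x_0$ be a point of least cost $b$, and let $\rho\ge b$. The following are equivalent:*

1. *$B_\rho$ is contractible;*
2. *$\tilde H_*(B_\rho;\mathbb F_2)=0$;*
3. *no finite subset of $M\setminus\{x_0\}$ has total cost in $(\rho-b,\rho]$.*

Condition 3 says that $B_\rho$ is stable under adding an atom at $x_0$. For closed surfaces, Theorem C is Carlotto's theorem.

Section 7 deduces the homotopy type of $\mathcal B_l^\partial$ for orientable surfaces and improves the connectivity bound of [AK]. All our costs are lower semicontinuous, so we do not treat isolated points that cost more than their neighbours.

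## 2. Reduction to a window of costs

Let $W_\rho$ be the set of measures whose atoms other than $x_0$ have total cost at most $\rho-b$. Then $W_\rho\subset B_\rho$, and
$$U_\rho:=B_\rho\setminus W_\rho=\{\mu:\ x_0\notin\operatorname{supp}\mu,\ \ \rho-b<c(\mu)\le\rho\}.$$
For constant cost, the idea of collapsing $W_\rho$ is due to [KK]. We write $Y^+$ for the one-point compactification of $Y$.

**Lemma 1.** *For $\rho\ge b$, the pair $(B_\rho,W_\rho)$ is compact and triangulable, and the quotient map $B_\rho\to B_\rho/W_\rho=U_\rho^+$ is a homotopy equivalence.*

*Proof.* The space $B_\rho$ is the union of the images of the finitely many polyhedra
$$X_{i_1}\times\dots\times X_{i_n}\times\Delta^{n-1},\qquad w_{i_1}+\dots+w_{i_n}\le\rho,$$
under $(x,t)\mapsto\sum t_j\delta_{x_j}$. Similarly, $W_\rho$ is the union of the images of $\{x_0\}\times X_{i_1}\times\dots\times X_{i_n}\times\Delta^n$ with $n\ge0$ and $\sum_j w_{i_j}\le\rho-b$. Both spaces are therefore compact.

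Realize $X$ linearly in a Euclidean space. By polynomial interpolation, moments of order at most $2n$ separate measures with at most $n$ atoms. So finitely many moments embed $B_\rho$ in a Euclidean space. The images of $B_\rho$ and $W_\rho$ are polynomial images of polyhedra, hence semialgebraic. Compact semialgebraic pairs are triangulable [BCR, Theorem 9.2.1]. (Semialgebraic triangulation is used similarly in [ATW].)

The homotopy $(1-s)\mu+s\delta_{x_0}$ contracts $W_\rho$ within itself. Collapsing a contractible subcomplex is a homotopy equivalence. ∎

**Lemma 2.** *Let $\mu\in U_\rho$ have atoms $x_1,\dots,x_n$. Choose disjoint open sets $O_i\ni x_i$ with $w\ge w(x_i)$ on $O_i$. Every $\nu\in U_\rho$ sufficiently close to $\mu$ has exactly one atom $y_i$ in each $O_i$, has no other atoms, and satisfies*
$$0\le w(y_i)-w(x_i)<b.$$
*As $\nu\to\mu$, its atoms and their masses converge to those of $\mu$.*

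*Proof.* The $O_i$ exist because the $X_j$ are closed. The conditions $\nu(O_i)>0$ are open, so a nearby $\nu$ has an atom $y_i$ in each $O_i$. Then
$$c(\nu)-c(\mu)=\sum_i\big(w(y_i)-w(x_i)\big)+\sum_{\text{other atoms }y}w(y).$$
The left side is less than $b$. All terms on the right are nonnegative, and each term of the last sum is at least $b$. This proves the first assertion. For the second, shrink the $O_i$ and integrate bump functions. ∎

## 3. Proofs of Theorems A and C

### Proof of Theorem A

Put $Y_1=X_1\setminus\{x_0\}$ and $Y_i=X_i\setminus X_{i-1}$ for $i\ge2$. Then $Y_i^+=Z_i$, which is a polyhedron. Let
$$C_n(Y)=\big(\{(y_1,\dots,y_n)\in Y^n:\ y_i\text{ distinct}\}\times\mathring\Delta^{n-1}\big)/\mathfrak S_n$$
be the space of probability measures on $Y$ with exactly $n$ atoms. Lemmas 1 and 2, applied to $Z_i$ with constant cost, give
$$\mathcal B_n(Z_i)\simeq C_n(Y_i)^+.\tag{2}$$

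Say that $\mu\in U_\rho$ has *type* $\mathbf n=(n_1,\dots,n_k)$ if it has $n_i$ atoms in $Y_i$. Under the gap condition, the inequality of Lemma 2 forces $w(y_i)=w(x_i)$. So the type is locally constant on $U_\rho$. Hence $U_\rho$ is the topological disjoint union of the finitely many sets $U_{\mathbf n}$ of fixed type, and
$$B_\rho\simeq U_\rho^+=\bigvee_{\rho-b<\sum n_iw_i\le\rho}U_{\mathbf n}^+.$$

Suppose that exactly $s$ of the $n_i$ are positive. Record the masses $\mu(Y_i)$ and the normalized restrictions of $\mu$ to the $Y_i$. By Lemma 2 this gives a homeomorphism
$$U_{\mathbf n}\cong\mathring\Delta^{s-1}\times\prod_{n_i>0}C_{n_i}(Y_i).$$
Therefore $U_{\mathbf n}^+\cong S^{s-1}\wedge\bigwedge_{n_i>0}C_{n_i}(Y_i)^+$. By (2) and the equivalence $A*A'\simeq S^1\wedge A\wedge A'$, this is the required join. Formula (1) is the case $(w_1,w_2)=(1,2)$, $\rho=l$.

For sharpness, suppose $w_{i+1}-w_i<b$. Take $X_j=\{x_0\}$ for $j<i$, $X_i=S^1$, and $X_j=D^2$ for $j>i$. Let $\rho=w_{i+1}$. Two distinct points cost at least $b+w_i>\rho$, so $B_\rho=D^2$ is contractible. The wedge, however, contains $S^1\vee S^2$. ∎

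The threshold is sharp for each manifold with boundary as well. With boundary cost $1$ and interior cost $a\in(1,2)$, we have $B_a=M$, whereas the wedge is $\partial M\vee M/\partial M$. These have different mod $2$ homology in degree $\dim M$.

### Proof of Theorem C

Triangulate $M$ with $x_0$ and the marked points as vertices. Condition 3 says that $U_\rho=\emptyset$, so 3 ⇒ 1 ⇒ 2 by Lemma 1.

Suppose that $U_\rho\ne\emptyset$. In Lemma 2, take each $O_i$ to contain no marked point other than possibly $x_i$, and to lie in the interior if $x_i$ does. If $x_i\in\partial M$ and $y_i\notin\partial M$, then $w(y_i)-w(x_i)\ge1\ge b$, which is impossible. So the numbers of interior atoms and of boundary atoms are locally constant on $U_\rho$.

Choose $\mu\in U_\rho$ whose set $I$ of marked atoms has least cardinality. Suppose it has $i$ further interior atoms and $j$ further boundary atoms. Let $A'$ consist of all measures whose support is $I$ together with $i$ further interior points and $j$ further boundary points, marked or not. This is a manifold without boundary. Its elements cost at most $c(\mu)$, so $A'\subset B_\rho$. The set $A=A'\setminus W_\rho$ has three properties.

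- It is open in $A'$, hence a manifold without boundary.
- It is closed in $U_\rho$. Indeed, the two numbers of atoms are locally constant, and omitting a given point of $I$ is an open condition by Lemma 2.
- It contains a neighbourhood $O$ of $\mu$ that is open in $U_\rho$. Indeed, the marked atoms of a nearby measure form a subset of $I$, and this subset equals $I$ by minimality.

The first two properties give a fundamental class
$$[A]\in H_*^{BM}(U_\rho;\mathbb F_2)\cong\tilde H_*(B_\rho;\mathbb F_2)$$
in Borel–Moore homology. Its restriction to $O$ is the fundamental class of the nonempty manifold $O$. Thus $[A]\ne0$, which proves 2 ⇒ 3. ∎

## 4. A chain model for arbitrary costs

A *filtered complex* will mean a chain complex over $\mathbb F$ with a basis whose elements have costs in $[0,\infty)$, such that the elements of cost at most $\rho$ span a finite-dimensional subcomplex $F_\rho$. Costs add in tensor products.

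An *equivalence* is a filtered chain map that is a quasi-isomorphism on every $F_\rho$, or equivalently on the associated graded complex. By the Künneth theorem, tensor products preserve equivalences.

Let $I(e,\alpha,\lambda)$ be the filtered complex with a generator $\xi$ of degree $e$ and cost $\alpha$, and a generator $\eta$ of cost $\alpha+\lambda$ with $\partial\eta=\xi$. If $\lambda=\infty$, omit $\eta$. We call this an *elementary complex of length $\lambda$*. Every finite-dimensional filtered complex is a direct sum of elementary ones [Ba]. Those of positive length correspond to its bars.

We use the Dold–Kan correspondence and the Eilenberg–Zilber theorem [W, §§8.4–8.5]. Write $N$ for normalized chains. For a simplicial vector space $V$, put
$$L(V)=\bigoplus_{n\ge0}N(\Lambda^nV).$$
An element of $N_m(\Lambda^nV)$ has *rank* $n$ and *degree* $m+n$. With the usual Koszul signs, the shuffle map
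$$L(V)\otimes L(V')\longrightarrow L(V\oplus V')\tag{3}$$
is a natural, associative and commutative quasi-isomorphism. Consequently $L(V)$ is a commutative differential graded algebra, and the diagonal of $V$ makes $H_*L(V)$ a Hopf algebra.

A filtration of $V$ induces one of $L(V)$, by adding costs in wedge products. Since $\operatorname{gr}L(V)=L(\operatorname{gr}V)$, the map (3) is then an equivalence.

Order the vertices of $X$, and let $\mathsf X$ be the resulting simplicial set. Give each simplex $\sigma$ the least cost $w(\sigma)=w_i$ for which it lies in $X_i$. Put $V_X=\mathbb F[\mathsf X]/\mathbb F[x_0]$.

**Lemma 3.** *Naturally in $\rho\ge0$,*
$$\tilde H_j(B_\rho;\mathbb F)\cong H_{j+1}\big(F_\rho L(V_X)/F_{\rho-b}L(V_X)\big)\cong H_{j+1}\Big(F_\rho\big(I(0,0,b)\otimes L(V_X)\big)\Big).$$

*Proof.* The last complex is the mapping cone of the inclusion $F_{\rho-b}L(V_X)\to F_\rho L(V_X)$. This gives the second isomorphism. For $\rho<b$, the first is our convention on $\emptyset$.

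Let $\rho\ge b$ and $n\ge1$. Let $P_n\subset\mathsf X^n$ consist of the tuples $(\sigma_1,\dots,\sigma_n)$ with $\sum w(\sigma_i)\le\rho$. Let $Q_n\subset P_n$ consist of the tuples that have total cost at most $\rho-b$, or a repeated entry, or an entry at the base point. Both are simplicial subsets. Their realizations in $X^n$ are given by the same conditions on points.

The map $(x,t)\mapsto\sum t_i\delta_{x_i}$ sends $|P_n|\times\Delta^{n-1}$ to $B_\rho$. It sends
$$|Q_n|\times\Delta^{n-1}\ \cup\ |P_n|\times\partial\Delta^{n-1}$$
into $W_\rho$, because losing an atom saves at least $b$. The remaining $\mathfrak S_n$-orbits correspond bijectively to the measures in $U_\rho$ with $n$ atoms. We obtain a continuous bijection
$$\bigvee_{n\ge1}\Big(|P_n|/|Q_n|\wedge\Delta^{n-1}/\partial\Delta^{n-1}\Big)\Big/\mathfrak S_n\longrightarrow B_\rho/W_\rho.\tag{4}$$
Its source is compact and its target is Hausdorff, so it is a homeomorphism.

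Before taking orbits, the cells other than the base point are the products of $\Delta^{n-1}$ with the nondegenerate $m$-simplices of $P_n\setminus Q_n$. They have dimension $m+n-1$. The group permutes them freely, acting on the orientation of $\Delta^{n-1}$ by the sign character.

Hence the reduced cellular complex of the $n$th summand is, up to a shift by $n-1$, the normalized complex of
$$(\mathbb F[P_n]/\mathbb F[Q_n])\otimes_{\mathfrak S_n}\mathrm{sgn}\ \cong\ F_\rho\Lambda^nV_X/F_{\rho-b}\Lambda^nV_X.$$
This isomorphism sends a tuple to $\sigma_1\wedge\dots\wedge\sigma_n$. It matches bases, so it also holds in characteristic $2$. All these identifications commute with increasing $\rho$. ∎

## 5. The contribution of one bar

Let $K_d$ be the simplicial vector space whose normalized complex is $\mathbb F$ in degree $d$. Let $E_d$ correspond to $\mathbb F\xrightarrow{=}\mathbb F$ in degrees $d+1$ and $d$. There is an exact sequence
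$$0\to K_d\to E_d\to K_{d+1}\to0.$$
The identity of $E_d$ is simplicially null-homotopic, and levelwise functors preserve simplicial homotopies. So $H_*L(E_d)=\mathbb F$, concentrated in rank $0$.

The algebras and resolutions below, and the recursion for $G_d$, come from Cartan's computation of the homology of Eilenberg–Mac Lane spaces [Car]; see also [T]. We give proofs because we need to control the cost filtration.

**Lemma 4.** *There are cycles $x_\gamma\in L(K_d)$ of degree $e_\gamma$ and rank $r_\gamma\ge1$, finitely many in each rank, that define a quasi-isomorphism of differential graded algebras*
$$T_d:=\bigotimes_\gamma\mathbb F[x_\gamma]/\big(x_\gamma^{h(e_\gamma)}\big)\longrightarrow L(K_d).$$
*Here $T_d$ has zero differential, and $h=\infty$ imposes no relation.*

*Proof.* By extension of scalars we may assume that $\mathbb F$ is a prime field. The algebra $L(K_0)$ is exterior on one generator of degree $1$ and rank $1$. So let $d\ge1$.

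We claim that $x^{h(e)}=0$ in $L(K_d)$ for every $x$ of degree $e$ and rank $n\ge1$, whenever $h(e)<\infty$. For odd $e$ and $p\ne2$, this is graded commutativity.

In the remaining cases $h(e)=p$. The simplicial degree $m$ of a nonzero $x$ is positive, since $(K_d)_0=0$. The power $x^p$ is a sum over $(m,\dots,m)$-shuffles, and $\mathfrak S_p$ acts freely on these shuffles by permuting the blocks. A transposition multiplies a term by $(-1)^{m+n}=(-1)^e$, which equals $1$ in $\mathbb F$. Each orbit therefore contributes $p!$ equal terms, and the claim follows.

Now $H=H_*L(K_d)$ is a connected commutative Hopf algebra of finite type over a perfect field. By Borel's theorem [MM, Proposition 7.8 and Theorem 7.11], it is a tensor product of algebras on one generator. For $p\ne2$ the odd generators are exterior. All other generators are polynomial or, if $p>0$, may be truncated at a power of $p$. By the claim and the additivity of Frobenius, a generator of degree $e$ has height exactly $h(e)$.

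Choose cycles, homogeneous in degree and rank, that represent a basis of the indecomposables of $H$. By the claim they define an algebra map $T_d\to L(K_d)$, which is surjective on homology. By the previous paragraph, $T_d$ and $H$ have the same dimension in each degree. ∎

Fix one generator $x=x_\gamma$, of degree $e$ and rank $r$, and put $h=h(e)$. Let $R_\gamma$ be the free $\mathbb F[x]/(x^h)$-module on $g_0=1,g_1,g_2,\dots$, with
$$\partial g_{2i+1}=xg_{2i},\qquad\partial g_{2i+2}=x^{h-1}g_{2i+1}.$$
The degree and rank of $g_{2i}$ are $i(he+2)$ and $ihr$. Those of $g_{2i+1}$ are larger by $e+1$ and $r$, respectively. If $h=\infty$, keep only $g_0$ and $g_1$.

Each $R_\gamma$ has homology $\mathbb F$, and so does the differential graded $T_d$-module $R=\bigotimes_\gamma R_\gamma$. This module is free on the finite products of the $g$'s, which we call its *generators*.

**Lemma 5.**

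(a) *The multiset of pairs $(e_\gamma,r_\gamma)$ is $G_d$.*

(b) *Let $0<a<a'<\infty$. Filter $E_d$ so that $K_d$ appears at cost $a$ and all of $E_d$ at cost $a'$. Give $x^mg_i\in R_\gamma$ the cost $mra+\operatorname{rank}(g_i)\,a'$. Then there is an equivalence $R\to L(E_d)$.*

*Proof.* Put $C=L(E_d)$. It is a $T_d$-module through $L(K_d)\subset C$. We construct a rank-preserving $T_d$-linear chain map $f:R\to C$ with $f(1)=1$, by induction on the rank of the generators.

If $g\ne1$ is a generator, then $\partial g$ involves only generators of smaller rank. So $f(\partial g)$ is already defined. It is a cycle of positive rank, hence a boundary, and we choose $f(g)$ to bound it. Both $R$ and $C$ have homology $\mathbb F\cdot1$, so $f$ is a quasi-isomorphism.

Let $\Gamma_jR$ be the submodule spanned by the generators of rank at most $j$. Let $\Gamma_jC=N(\Lambda K_d\cdot\Lambda^{\le j}E_d)$, and put $\Gamma_{-1}=0$. These are differential $T_d$-submodules, and each $\Gamma_j$ contains all elements of rank at most $j$. Hence $f(\Gamma_jR)\subset\Gamma_jC$.

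The quotient $\Gamma_jR/\Gamma_{j-1}R$ has zero differential and is a free $T_d$-module generated in rank $j$. On the other side,
$$\Gamma_jC/\Gamma_{j-1}C=N(\Lambda K_d\otimes\Lambda^jK_{d+1}).$$
The shuffle map and Lemma 4 give
$$H_*(\Gamma_jC/\Gamma_{j-1}C)\cong T_d\otimes\big(H_*L(K_{d+1})\big)_{\text{rank }j}.$$
This isomorphism is $T_d$-linear because the shuffle map is associative. So this homology is also a free module generated in rank $j$.

We show by induction that $f$ is a quasi-isomorphism on each $\Gamma_j$. Assume this for $j-1$. In rank $j$, the subcomplex $\Gamma_j$ is the whole complex. By the five lemma, $f$ induces an isomorphism on $H_*(\Gamma_j/\Gamma_{j-1})$ in rank $j$. Both modules are free on their rank $j$ parts, so it is an isomorphism in all ranks. A second application of the five lemma completes the induction.

In rank $n$, both complexes satisfy
$$F_\rho=\Gamma_j,\qquad j=\left\lfloor\frac{\rho-na}{a'-a}\right\rfloor,$$
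where $\Gamma_j=0$ for $j<0$. This proves (b).

The argument also identifies $H_*L(K_{d+1})$ with the span of the generators of $R$. Let $t$ record degree and $s$ record rank. Then $T_{d+1}$ has Poincaré series
$$\prod_\gamma\frac{1+t^{e+1}s^r}{1-t^{he+2}s^{hr}},$$
where $\gamma$ runs over the generators of $T_d$. When $h=2$, the factor equals $1/(1-t^{e+1}s^r)$.

The Poincaré series of an algebra of the form in Lemma 4 determines its pairs $(e,r)$, by induction on $r$. For $p=0$, (a) now follows by induction on $d$. For $p>0$ it follows in the same way from the identity
$$\frac1{1-q}=\prod_{i\ge0}\big(1+q^{p^i}+\dots+q^{(p-1)p^i}\big).\qquad∎$$

## 6. Proof of Theorem B

Decompose the filtered complex $NV_X=C_*(X,x_0;\mathbb F)$ into elementary complexes. By Dold–Kan, $V_X$ is a filtered direct sum of:

- one $K_d$ of cost $a$ for each infinite bar $(d;a,\infty)$;
- one $E_d$, filtered as in Lemma 5, for each finite bar $(d;a,a')$;
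- some copies of spaces $E_d$, each of a single cost.

For a summand of the last kind, cost is proportional to rank, so $\mathbb F\to L(E_d)$ is an equivalence. By (3) and Lemmas 3–5, the barcode of $(B_\rho)$, with degrees raised by one, is therefore the barcode of
$$I(0,0,b)\otimes\bigotimes_{\beta=(d;a,a')}\ \bigotimes_{\gamma\in G_d}R_{\beta,\gamma}.\tag{5}$$
For a finite bar $\beta$, the factor $R_{\beta,\gamma}$ is $R_\gamma$ with the costs of Lemma 5. For an infinite bar, it is $\mathbb F[x]/(x^h)$ with zero differential and $x$ of cost $ra$. Each factor is $\mathbb F\cdot1$ plus a complementary subcomplex, so (5) is a direct sum of finite tensor products.

For a direct sum $C$ of elementary complexes, let $\Psi_\lambda(C)$ be the sum of $t^{\text{degree}}z^{\text{cost}}$ over the generators of the summands of length at least $\lambda$. We claim that
$$\Psi_\lambda(C\otimes C')=\Psi_\lambda(C)\,\Psi_\lambda(C').\tag{6}$$
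This is a form of the Künneth formula for barcodes; compare [GP].

To check it, take two elementary complexes of finite lengths $\lambda_1\le\lambda_2$. Their tensor product has the filtered basis
$$\xi_1\xi_2,\quad\eta_1\xi_2,\quad\partial(\eta_1\eta_2)=\xi_1\eta_2\pm\eta_1\xi_2,\quad\eta_1\eta_2.$$
It is thus a sum of two elementary complexes of length $\lambda_1$, with the same degrees and costs as the product basis. If $\lambda_2=\infty$, the product is a shift of the first complex. This proves (6).

For a finite bar, the elementary summands of $R_{\beta,\gamma}$ are:

- the element $1$, of infinite length;
- the pairs $(x^{m+1}g_{2i},\ x^mg_{2i+1})$ with $0\le m<h-1$, of length $\ell$;
- if $h<\infty$, the pairs $(x^{h-1}g_{2i+1},\ g_{2i+2})$, of length $(h-1)\ell$.

All of them together contribute $\frac{(1-u^h)(1+v)}{(1-u)(1-y)}$. The first and third kinds contribute
$$1+\frac{u^{h-1}v+y}{1-y}=\frac{1+u^{h-1}v}{1-y}.$$
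Thus $\Psi_\lambda(R_{\beta,\gamma})=\phi_\lambda(\beta,\gamma)$. The same holds for an infinite bar, where $\ell=\infty$ and $v=y=0$. Finally, $\Psi_\lambda(I(0,0,b))$ equals $1+tz^b$ for $\lambda\le b$, and $0$ otherwise.

By (6), the value of $\Psi_\lambda$ on the complex (5) is $\Phi_\lambda$. In particular, no bar is longer than $b$. A bar $(j;\alpha,\alpha+\lambda)$ contributes $t^{j+1}z^\alpha(1+tz^\lambda)$ to $\Phi_\lambda-\Phi_{\lambda+}$, and bars of other lengths contribute nothing. ∎

**Example.** Give the disk $D^2$ boundary cost $1$ and interior cost $1+\varepsilon$, with $0<\varepsilon<1$. Its only bar is $(1;1,1+\varepsilon)$. Over $\mathbb Q$,
$$\Phi_\varepsilon=\frac{(1+tz)(1+t^3z^{1+\varepsilon})}{1-t^2z},\qquad\Phi_{\varepsilon+}=\Phi_1=1+tz.$$
The bars of length $\varepsilon$ are counted by $(1+tz)\,t^2z/(1-t^2z)$. So for an integer $n\ge2$, the space $B_\rho$ has the rational homology of $S^{2n-1}\vee S^{2n-2}$ when $n\le\rho<n+\varepsilon$. It is rationally acyclic when $n+\varepsilon\le\rho<n+1$.

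## 7. Consequences for $\mathcal B_l^\partial(M)$

We first record a homological form of the connectivity estimate of [KK]. Let $Z$ be a compact polyhedron with $\tilde H_i(Z;\mathbb Z)=0$ for $i\le\kappa$, where $\kappa\ge0$. Then
$$\tilde H_j(\mathcal B_n(Z);\mathbb Z)=0\qquad\text{for }j\le2n+\kappa-2.\tag{7}$$
Indeed, induction on $d\ge1$ shows that $e\ge2r+d-1$ for all $(e,r)\in G_d$. Apply Theorem B with constant cost $1$. Every monomial $t^{j+1}z^n$ with $n\ge1$ that counts a bar then has $j+1\ge2n+\kappa$. This holds over every field, which gives (7).

**Corollary D.** *Let $M$ be compact and connected with $\partial M\ne\emptyset$, and let $l\ge3$. Then $\mathcal B_l^\partial(M)$ is simply connected. Suppose moreover that $\tilde H_i(\partial M;\mathbb Z)=0$ for $i\le r$ and $H_i(M,\partial M;\mathbb Z)=0$ for $i\le s$, where $r,s\ge0$. Then its connectivity is at least*
$$\min(2l+r,\ l+s)-2\quad(l\text{ even}),\qquad\min(2l+r,\ l+r+s+1)-2\quad(l\text{ odd}).$$

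*Proof.* Each summand of (1) is simply connected:

- By (4), $\mathcal B_l(\partial M)$ has a model with one vertex and all other cells of dimension at least $l-1\ge2$.
- For even $l$, the space $\mathcal B_{l/2}(M/\partial M)$ is simply connected by [KK].
- Every other summand is the join of a connected space with a nonempty space.

By (7), the two unmixed summands have vanishing reduced homology through degrees $2l+r-2$ and $l+s-2$. A mixed summand with $j\ge1$ boundary atoms has vanishing reduced homology through degree $l+j+r+s-2$. Now apply the Hurewicz theorem. ∎

By comparison, [AK, Theorem 1.1] assumes that $M$ and $\partial M$ are both $r$-connected with $r\ge1$, and obtains $l+r-1$ for odd $l$. Corollary D needs no hypothesis on fundamental groups, and raises that bound by $\min(r,l-1)$.

**Corollary E.** *Let $M$ be a compact connected orientable surface of genus $g$ with $m\ge1$ boundary circles. Define integers $c_{i,n}$ by*
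$$\sum_{i,n}c_{i,n}t^iz^n=\frac{(1+tz)^{m-1}}{(1-t^2z)^m\,(1-t^2z^2)^{2g+m-1}}.$$
*For $l\ge3$, the space $\mathcal B_l^\partial(M)$ is homotopy equivalent to the wedge, over $i\ge0$ and $0\le j\le l/2$, of $c_{i,l-2j}$ copies of $\Sigma^i\mathcal B_j(S^2)$. Here $\Sigma^i\mathcal B_0(S^2)$ means $S^{i-1}$.*

For example, $\mathcal B_4^\partial(D^2)\simeq S^7\vee S^6\vee\Sigma^3\mathbb{RP}^2$.

*Proof.* Put $Z=M/\partial M$ and $Z'=S^2\vee\bigvee^{2g+m-1}S^1$. The space $Z$ is equivalent to the wedge of a closed genus $g$ surface and $m-1$ circles, so $\Sigma Z\simeq\Sigma Z'$. By [KK], it follows that $\Sigma\mathcal B_n(Z)\simeq\Sigma\mathcal B_n(Z')$.

A join $A*A'\simeq\Sigma A\wedge A'$ depends on $A$ only through $\Sigma A$. So we may replace $Z$ by $Z'$ in every mixed summand of (1).

We may also do so in the summand $\mathcal B_n(Z)$ with $n=l/2\ge2$. Both $\mathcal B_n(Z)$ and $\mathcal B_n(Z')$ are $(2n-2)$-connected, by (7) and [KK]. Their dimension is at most $3n-1\le2(2n-2)+1$. By the Freudenthal theorem, the equivalence of their suspensions is homotopic to the suspension of a map. That map is a homology isomorphism of simply connected complexes, hence a homotopy equivalence.

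Next, sorting atoms as in the proof of Theorem A gives, for pointed polyhedra,
$$\mathcal B_n(A\vee A')\simeq\bigvee_{i+j=n}\mathcal B_i(A)*\mathcal B_j(A').$$
Apply this to $Z'$ and to $\partial M=S^1\vee\bigvee^{m-1}S^1_+$, where $S^1_+$ is a circle with a disjoint base point. We have $\mathcal B_n(S^1)\simeq S^{2n-1}$. For $n\ge2$, (2) gives
$$\mathcal B_n(S^1_+)\simeq\mathcal B_n(S^1)/\mathcal B_{n-1}(S^1)\simeq S^{2n-1}\vee S^{2n-2}.$$
For $n=1$ the two outer spaces agree after one suspension. This suffices, because for $l\ge3$ a factor $\mathcal B_1$ is always joined to another factor.

Record a join factor $S^{i-1}$ of total cost $n$ by $t^iz^n$. Then the based boundary circle contributes $1/(1-t^2z)$, and each other boundary circle contributes $(1+tz)/(1-t^2z)$. Each circle of $Z'$ contributes $1/(1-t^2z^2)$. The remaining factor $\mathcal B_j(S^2)$ costs $2j$. Multiplying these series gives the result. ∎
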